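\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[a4paper,total={450pt,675pt}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[The ground state threshold on symmetric spaces]{The ground state threshold for the focusing mass-critical Schr\"odinger equation on non-compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

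\begin{abstract}
We determine the mass threshold for global existence in $L^2$ for the focusing mass-critical Schr\"odinger equation on every Riemannian symmetric space of non-compact type, hyperbolic spaces included. It equals the mass of the Euclidean ground state, whatever the rank and the curvature. No symmetry or extra regularity is required of the data. A smoothing estimate that is invariant under isometries limits the speed of concentrated waves. The fastest ones obey a flat equation with an anisotropic repulsive potential, for which we prove scattering below the ground state. For invariant data on split and complex groups, we also obtain scattering on the symmetric space up to the same threshold.
\end{abstract}

\keywords{mass-critical Schr\"odinger equation, non-compact symmetric space, ground state, smoothing property, inverse Strichartz inequality}
\maketitle
\tableofcontents

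\section{Introduction}

In Euclidean space, one number separates global existence from blow-up for the focusing mass-critical Schr\"odinger equation: the mass of the ground state. It is natural to ask what becomes of this number on a curved manifold. Non-compact symmetric spaces are the first place to look, since their linear theory is well understood. On them, however, the equation has neither dilations nor Galilean boosts, and the Euclidean theory in $L^2$ depends on both.

Kumar, Ruzhansky and Zhang \cite{KRZ23} studied Kato smoothing in this setting. They replace scaling by two devices. Horocyclic coordinates turn a function of the Laplacian into a one-dimensional Fourier integral in the radial frequency, and the Kunze--Stein phenomenon controls sums over dyadic shells. We use similar devices to prove a smoothing estimate that carries no spatial weight, and hence can follow a moving wave. This estimate is the entry point to the nonlinear problem, which \cite{KRZ23} does not consider.

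Throughout, $\X=G/K$ is a symmetric space of non-compact type and dimension $n\ge2$. We write $D^2=-\Delta-|\rho|^2$ for its shifted Laplacian, $|x|$ for the distance to the origin $o$, and
\[
q=2+\tfrac4n,\qquad F(u)=|u|^{4/n}u .
\]
The mass of $u$ is $\|u\|_2^2$. The symbols $\lesssim$ and $\asymp$ have their usual meaning, and $\la x\ra=(1+|x|^2)^{1/2}$.

\subsection{The mass-critical equation}
Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=F(Q)$ in $\R^n$, and put $m_Q=\|Q\|_2^2$. Weinstein \cite{Wei83} proved that
\begin{equation}\label{GN}
\tfrac n{n+2}\|v\|_q^q\le\big(\|v\|_2^2/m_Q\big)^{2/n}\|\nabla v\|_2^2\qquad\forall\,v\in H^1(\R^n),
\end{equation}
with equality for $v=Q$. This gives global existence for $H^1$ solutions of $i\partial_tv+\Delta v=-F(v)$ with mass below $m_Q$. The corresponding statement in the critical space is a theorem of Dodson \cite{Dod15}: \emph{every $L^2$ solution with mass below $m_Q$ is global and belongs to $L^q(\R\times\R^n)$.}

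On $\X$ we study the Cauchy problem
\begin{equation}\label{NLS}
i\partial_tu-D^2u=-F(u),\qquad u(0)=u_0\in L^2(\X).
\end{equation}
The shift by $|\rho|^2$ only multiplies $u$ by a phase. Small data give global solutions \cite{AnPi09,AMPVZ23}. For large data, the closest earlier results concern $H^1$ solutions on real hyperbolic spaces. Banica \cite{Ban07} proved global existence below a mass determined by a Gagliardo--Nirenberg constant, and a blow-up criterion. Banica and Duyckaerts \cite{BaDu15} proved a dichotomy between scattering and blow-up for radial data in dimensions two and three. These arguments rely on the conserved energy.

The published results below $H^1$ are defocusing and radial. Staffilani and Yu \cite{StYu20} treated $H^s(\mathbb H^2)$ with $s>\frac34$. Wilson and Yu \cite{WiYu23} treated $L^2(\mathbb H^3)$, using a change of variables special to that case. For the energy-critical equation, see \cite{IPS12,ZZZ26}. We know of no large-data result in $L^2$ for \eqref{NLS}, even for radial data.

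\subsection{Statement of main results}
A solution on a compact interval $I$ is a function in $C(I;L^2)\cap L^q(I\times\X)$ that satisfies Duhamel's formula.

\begin{theorem}[Threshold for global existence]\label{thm main}
Let $\X$ be a symmetric space of non-compact type, of any rank and any dimension $n\ge2$.
\begin{enumerate}
\item[(i)] If $\|u_0\|_2^2\le m<m_Q$, then \eqref{NLS} has a unique global solution, and
\[
\sup_{t\in\R}\|u\|_{L^q([t,t+1]\times\X)}\le C(m,\X).
\]
\item[(ii)] For every $m>m_Q$, some $u_0\in H^1(\X)$ of mass $m$ leads to blow-up in finite time.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) is the main result, and it is new already on the hyperbolic plane. Part (ii) shows that it is sharp, by a virial argument in the manner of \cite{Mer96,Ban07}. We make no claim about the mass $m_Q$ itself.
\end{remark}

Part (i) does not reduce to Dodson's theorem alone. A wave of width $h$ has a natural lifetime $h^2$. If its frequency is of order $h^{-2}$, it travels a unit distance in that time, and so it feels the curvature however small $h$ is. In coordinates that follow such a wave, $D^2$ becomes
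\[
H_B=-\Delta_{\R^n}-|Bx|^2,
\]
where $-B^2$ is a multiple of the curvature operator along its geodesic. We therefore need the following result.

\begin{theorem}[Repulsive potentials]\label{thm pot}
Let $n\ge2$, let $B$ be a nonnegative symmetric $n\times n$ matrix, and let $\|v_0\|_2^2<m_Q$. Then the solution of
\begin{equation}\label{NLSB}
i\partial_tv-H_Bv=-F(v),\qquad v(0)=v_0\in L^2(\R^n),
\end{equation}
is global and belongs to $L^q(\R\times\R^n)$.
\end{theorem}

\begin{remark}
If $B$ is scalar, a lens transform reduces \eqref{NLSB} to the free equation, see \cite{Car03}. The nonzero matrices that arise from $\X$ are never scalar, because they vanish in the direction of motion. The large-data $L^2$ problem with quadratic potentials motivated the inverse Strichartz theorems of Jao, Killip and Visan \cite{JKV19,Jao20}.
\end{remark}

Table \ref{table} lists the three ways in which a solution can concentrate. The smoothing estimate excludes frequencies much larger than $h^{-2}$.

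\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}\hline
Width & Frequency & Limiting operator & Controlled by\\\hline
$h\to0$ & $o(h^{-2})$ & $-\Delta_{\R^n}$ & \cite{Dod15}\\\hline
$h\to0$ & $\asymp h^{-2}$ & $H_B$, $B\neq0$ & Theorem \ref{thm pot}\\\hline
$h=1$ & $O(1)$ & $D^2$ & local theory\\\hline
\end{tabular}
\vspace{8pt}
\caption{Concentration regimes on $\X$.}\label{table}
\end{table}

We say that $u$ scatters if $u\in L^q(\R\times\X)$. In that case $e^{itD^2}u(t)$ converges in $L^2$ as $t\to\pm\infty$. Let $m_\alpha$ denote the root multiplicities.

\begin{theorem}[Scattering]\label{thm scat}\
\begin{enumerate}
\item[(i)] Suppose that $m_\alpha+2m_{2\alpha}\le2$ for every root $\alpha$. Then all $K$-invariant solutions of \eqref{NLS} with mass below $m_Q$ scatter.
\item[(ii)] On any $\X$, either all solutions with mass below $m_Q$ scatter, or there is a nonzero global solution with mass below $m_Q$ that is bounded in $H^1$ and precompact in $L^2$ modulo $G$.
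\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) covers all split and all complex groups, for example $\mathbb H^2$, $\mathbb H^3$ and $\mathrm{SL}(d,\R)/\mathrm{SO}(d)$. We have not been able to exclude the second alternative in (ii). Scattering up to $m_Q$ for data without symmetry thus remains open.
\end{remark}

We follow the induction on the mass of \cite{KeMe06,TVZ08}, and we use the Euclidean theory as a black box, as in \cite{IPS12}. In the inverse Strichartz inequality, the selection of a time scale comes from \cite{JKV19}. The use of a Whitney decomposition with bilinear estimates comes from \cite{BeVa07,BlSo15,Jao20}. Pairing the past and future Duhamel formulas is a device of Tao \cite{Tao07}. Related $L^p$ smoothing estimates on hyperbolic spaces are due to Germain and L\'eger \cite{GeLe23}.

\subsection{Layout}
Section \ref{S2} recalls the linear theory. Section \ref{S3} contains the smoothing estimate and the inverse Strichartz inequality. Section \ref{S4} carries out the induction on the mass, and Section \ref{S5} proves the three theorems. The proofs of two technical lemmas are deferred to the Appendix.

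\section{Preliminaries}\label{S2}

\subsection{Harmonic analysis on symmetric spaces}
We use the notation of \cite{Hel00}. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ and identify $\mathfrak p$ with $\R^n$. Let $\mathfrak a\subset\mathfrak p$ be maximal abelian, of dimension $\ell$, with positive roots $\Sigma^+$. Let $\nu\ge3$ be the pseudo-dimension. The map $Y\mapsto(\exp Y)o$ is a diffeomorphism from $\mathfrak p$ onto $\X$ that does not decrease distances. Its Jacobian is
\[
J(Y)=\det\Big(\frac{\sinh\ad Y}{\ad Y}\Big|_{\mathfrak p}\Big)\ge1 .
\]
The connected group $K$ fixes no nonzero vector of $\mathfrak p$.

Let $A(g)$ be the Iwasawa projection, so that $|A(kx)|\le|x|$. In polar coordinates, the spherical inversion formula gives the convolution kernel of $\psi(D)$ as a constant times
\begin{equation}\label{kernel}
\int_Kdk\,e^{\la\rho,A(kx)\ra}\int_{\mathbb S^{\ell-1}}d\theta\int_0^\infty dr\,\psi(r)\,e^{ir\la\theta,A(kx)\ra}\,b_\theta(r),\qquad b_\theta(r)=|\mathbf c(r\theta)|^{-2}r^{\ell-1}.
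\end{equation}
The Plancherel density is a product of one-dimensional symbols. Hence, uniformly in $\theta$,
\begin{equation}\label{symbol}
|(r\partial_r)^jb_\theta(r)|\lesssim_jr^2\la r\ra^{n-3}.
\end{equation}
The function $\varphi_0(x)=\int_Ke^{\la\rho,A(kx)\ra}dk$ decays exponentially. Its norm in $L^2(|x|\le R)$ is $O(R^{n/2})$ for $R\le1$ and $O(R^{\nu/2})$ for $R\ge1$. Also $\int_K\varphi_0(y^{-1}kx)\,dk=\varphi_0(x)\varphi_0(y)$.

For a bi-$K$-invariant kernel $\kappa$, the Kunze--Stein phenomenon gives \cite{APV11}
\begin{equation}\label{KS}
\|f*\kappa\|_q\lesssim\Big(\int_\X|\kappa|^{q/2}\varphi_0\Big)^{2/q}\|f\|_{q'}.
\end{equation}
The integral is finite for $\kappa=\la x\ra^N\varphi_0$, whatever $N$ is. By \cite[Theorem 1.1]{AMPVZ23}, there is an $N_0$ such that the kernel $s_t$ of $e^{-itD^2}$ satisfies
\begin{equation}\label{st}
|s_t(x)|\lesssim\la x\ra^{N_0}\varphi_0(x)\begin{cases}|t|^{-n/2}&\text{if }0<|t|<1,\\|t|^{-\nu/2}&\text{if }|t|\ge1.\end{cases}
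\end{equation}
We also use the equivalence $\|f\|_{W^{1,p}}\asymp\|(-\Delta)^{1/2}f\|_p$ for $1<p<\infty$, see \cite{Ank92}.

\subsection{Quadratic potentials}
By Mehler's formula, the kernel of $e^{-itH_B}$ is
\begin{equation}\label{Mehler}
(4\pi it)^{-n/2}\det\Big(\frac{2tB}{\sinh2tB}\Big)^{1/2}e^{iS_B(t,x,y)},
\end{equation}
where
\[
S_B=\Big\la\frac{B\coth2tB}2x,x\Big\ra+\Big\la\frac{B\coth2tB}2y,y\Big\ra-\Big\la\frac B{\sinh2tB}x,y\Big\ra .
\]
Let $\Phi_t$ be the Hamiltonian flow of $|\xi|^2-|Bx|^2$ on $\R^{2n}$, and let $\sigma$ be the symplectic form. For $z=(x_0,\xi_0)$, put $\cW(z)f(x)=e^{i\xi_0\cdot(x-x_0/2)}f(x-x_0)$. These operators commute with $F$, and
\[
e^{-itH_B}\cW(z)=\cW(\Phi_tz)e^{-itH_B},\qquad\cW(z)\cW(z')=e^{i\sigma(z,z')}\cW(z')\cW(z).
\]
Thus $\cW(\Phi_tz)v(t)$ solves \eqref{NLSB} whenever $v$ does.

\subsection{Local theory}
A \emph{model} $(M,H)$ is either $(\X,D^2)$ or $(\R^n,H_B)$. Its \emph{symmetries} are the translations $\pi(g)f=f(g^{-1}\cdot)$ in the first case and the operators $\cW(z)$ in the second. We write $U(t)=e^{-itH}$.

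Fix $r>q$ with $\frac2a:=n(\frac12-\frac1r)<1$. By \eqref{KS}, \eqref{st} and \eqref{Mehler}, we have $\|U(t)\|_{q'\to q}\lesssim|t|^{-2/q}$ and $\|U(t)\|_{r'\to r}\lesssim|t|^{-2/a}$. Hence the Strichartz estimates in $L^\infty_tL^2_x$, $L^q_{t,x}$ and $L^a_tL^r_x$ hold globally, for data in $L^2$ and forcing in $L^{q'}_{t,x}$.

For $|t|\ge1$, the norm $\|U(t)\|_{q'\to q}$ is $O(|t|^{-3/2})$ on $\X$, and it is $O(e^{-c|t|})$ for $H_B$ with $B\ne0$. In both cases it is integrable in $t$, so the $TT^*$ argument gives
\begin{equation}\label{L2Lq}
\|U(\cdot)f\|_{L^2_tL^q_x}\lesssim\|f\|_2 .
\end{equation}

The following facts about $i\partial_tu-Hu=-F(u)$ are standard consequences of the Strichartz estimates \cite{Caz03,TVZ08}.
\begin{itemize}
\item Solutions exist locally, are unique, and conserve mass. They extend as long as the $L^q_{t,x}$ norm stays finite.
\item If $\|U(\cdot)u_0\|_{L^q(I\times M)}$ is small, then the solution exists on $I$ and its norm is at most twice this. In particular the local theory is uniform on compact sets of data.
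\item (Stability) Suppose that $\tilde u$ solves the equation on $I$ up to an error $e$, with $\|\tilde u\|_{L^q}\le C_0$. If $\|u_0-\tilde u(0)\|_2+\|e\|_{L^{q'}}\le\e\le\e_0(C_0)$, then $u$ exists on $I$ and $\|u-\tilde u\|_{L^q\cap L^\infty L^2}\lesssim_{C_0}\e$.
\item Regularity persists in $H^1(\X)$ and in $\mathcal H=\{v:\la x\ra v,\nabla v\in L^2(\R^n)\}$, respectively.
\end{itemize}

\section{Smoothing and concentration}\label{S3}

\subsection{An invariant smoothing estimate}
In this subsection $U(t)=e^{-itD^2}$.

\begin{proposition}\label{smoothing}
Let $\psi\in C_c^\infty(\R)$ be even. Then $\|\psi(D)U(t)\|_{q'\to q}\lesssim\la t\ra^{-3/2}$. If $\psi$ is supported in $\frac12\le|r|\le2$, then for all $\Lambda\ge1$ and all $N$,
\begin{equation}\label{dyadic}
\|\psi(D/\Lambda)U(t)\|_{q'\to q}\lesssim_N|t|^{-2/q}\la\Lambda t\ra^{-N},
\end{equation}
uniformly for $\psi$ in bounded sets. If the spectral support of $f$ with respect to $D$ lies in $[\Lambda,\infty)$, then
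\begin{equation}\label{Kato}
\|U(\cdot)f\|_{L^2_tL^q_x}\lesssim\Lambda^{-1/(n+2)}\|f\|_2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\kappa$ be the kernel of $\psi(D/\Lambda)$. By the Plancherel formula, $\|\kappa\|_2\lesssim\Lambda^{n/2}$. For $R\ge1/\Lambda$, write $\psi(\cdot/\Lambda)=\psi_0+\psi_1$, where $\widehat\psi_0$ is supported in $[-R,R]$ and $|\psi_1(r)|\lesssim(\Lambda R)^{-N}\la r/\Lambda\ra^{-N}$. Finite propagation speed gives
\[
\|\kappa\|_{L^2(|x|>R)}\lesssim\Lambda^{n/2}(\Lambda R)^{-N}.
\]
The Cauchy--Schwarz inequality on the shells $|x|\asymp2^j/\Lambda$, with the $L^2$ bounds for $\varphi_0$, now yields
\[
\int_\X|\kappa(y)|\,\la y\ra^{N_0}\varphi_0(y)\,dy\lesssim1 .
\]
By the functional equation of $\varphi_0$, the kernel $\kappa*s_t$ therefore obeys \eqref{st}, uniformly in $\Lambda$. By \eqref{kernel}, it is also $O(\Lambda^n\varphi_0)$. With \eqref{KS}, this proves the first assertion.

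For \eqref{dyadic}, by interpolation with the $L^2$ bound it suffices to show that
\[
|\kappa*s_t|\lesssim|t|^{-n/2}\la\Lambda t\ra^{-N}.
\]
If $\Lambda|t|\le1$ or $|x|\ge\Lambda|t|/2$, this follows from \eqref{st} and the exponential decay of $\varphi_0$. Otherwise, the phase $r\la\theta,A(kx)\ra-tr^2$ in \eqref{kernel} has derivative at least $\Lambda|t|/2$ in absolute value. Integration by parts in $r$, with \eqref{symbol}, gives the bound $\Lambda^n(\Lambda^2|t|)^{-N-n/2}$. This is enough.

The right side of \eqref{dyadic} has integral $O(\Lambda^{2/q-1})$, and $\frac12-\frac1q=\frac1{n+2}$. So \eqref{Kato} follows from the $TT^*$ argument and a dyadic sum.
\end{proof}

We also need the kernel itself for short times. Fix an even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. The next lemma is proved in the Appendix.

\begin{lemma}\label{short}
For $L\ge2$ and $0<t\le1$, there are functions $U^L(t)$ of $D$ with the following properties.
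\begin{enumerate}
\item[(i)] $\|U^L(t)-U(t)\chi(2tD/L)\|_{2\to2}\lesssim t$.
\item[(ii)] The kernel of $U^L(t)$ is $(4\pi it)^{-n/2}e^{i|x|^2/4t}a_L(t,x)+O_L(t)$. Both terms are bi-$K$-invariant and supported in $|x|\le2L$. Moreover $a_L$ is smooth up to $t=0$, with $a_L(0,\cdot)=\chi(|\cdot|/L)J^{-1/2}$.
\item[(iii)] On $|x|<L-1$, this kernel differs from $s_t$ by $O(t^{-1/2})$.
\end{enumerate}
\end{lemma}

\subsection{Frames}
A \emph{frame} on $(M,H)$ consists of scales $h_k$, a limiting model $(M',H')$, and unitary maps $\cG_k(s):L^2(M')\to L^2(M)$ for $s\in\R$. We allow three kinds.
\begin{itemize}
\item \emph{Symmetry frames.} Here $h_k=1$ and $(M',H')=(M,H)$. The map $\cG_k(s)$ is $\pi(g_k)$ or $\cW(\Phi_sz_k)$.
\item \emph{Concentrating frames on $(\R^n,H_B)$.} Here $h_k\to0$, $H'=-\Delta$, and
\[
\cG_k(s)v=\cW(\Phi_{h_k^2s}z_k)\big[h_k^{-n/2}v(\cdot/h_k)\big].
\]
\item \emph{Concentrating frames on $\X$.} Here $h_k\to0$, $g_k\in G$, and $\omega_k\to\omega$ in $\mathfrak p$. We take $H'=H_B$, where $B$ is the nonnegative square root of $(\ad\omega)^2|_{\mathfrak p}$. The value of $\cG_k(s)v$ at the point $g_k\exp(2s\omega_k)\exp(h_kY)o$ is
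\[
h_k^{-n/2}J(h_kY)^{-1/2}\,e^{is|\omega_k|^2/h_k^2+i\la\omega_k,Y\ra/h_k}\,v(Y).
\]
\end{itemize}
Put $w_k(Y)=J(h_kY)^{-2/n}$ in the last case, and $w_k=1$ in the others. Then $0<w_k\le1$, and $w_k\to1$ locally uniformly. Since symmetries intertwine the linear flow,
\[
U_k(s)=\cG_k(s)^{-1}U(h_k^2s)\,\cG_k(0)
\]
is a unitary group on $L^2(M')$. We write $U'(s)=e^{-isH'}$.

The substitution $u(t_k+h_k^2s)=\cG_k(s)v(s)$ turns $U$ into $U_k$. It turns the nonlinearity into
\[
w_kF(v)=w_k^{1/q}F(\hat v),\qquad\text{where }\hat v=w_k^{1/q}v .
\]
It also gives $\|u\|_{L^q}=\|\hat v\|_{L^q}$ and $\|u\|_{L^aL^r}=\|w_k^{1/a}v\|_{L^aL^r}$. So the operators
\[
\mathcal S_kf=w_k^{1/q}U_k(\cdot)f,\qquad\mathcal D_kg=w_k^{1/q}\int_{s'<s}U_k(s-s')\,w_k^{1/q}g(s')\,ds'
\]
are uniformly bounded from $L^2$ and from $L^{q'}$, respectively, to $L^q(\R\times M')$. Let $\mathcal S$ and $\mathcal D$ be the corresponding unweighted operators for $U'$.

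\begin{lemma}\label{frame}
In any frame, the following hold.
\begin{enumerate}
\item[(i)] $\mathcal S_k\to\mathcal S$ and $\mathcal D_k\to\mathcal D$ strongly, and the same is true of their adjoints.
\item[(ii)] Let $v_k$ be bounded in $L^\infty L^2$ and solve the linear equation for $U_k$ on an interval $I_k$, with forcing $w_k^{1/q}g_k$ and $g_k$ bounded in $L^{q'}$. Then $(1_{I_k}v_k)$ is precompact in $L^2_{\rm loc}(\R\times M')$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Convergence of the kernels.} We claim that the kernel of $U_k(s)$ tends to that of $U'(s)$, locally uniformly in $\{s\ne0\}\times M'\times M'$. This is trivial for symmetry frames. For concentrating frames on $\R^n$, the group $U_k$ is generated by $H_{h_k^2B}$, and \eqref{Mehler} applies.

On $\X$, let $P\in\mathfrak p$ and let $\mathcal A$ be the nonnegative square root of $(\ad P)^2|_{\mathfrak p}$. In a parallel frame along $t\mapsto\exp(tP)o$, the Jacobi equation is $y''=\mathcal A^2y$. The first and second variation formulas give
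\begin{align*}
d(\exp P\exp Z\,o,\exp Z'\,o)^2={}&|P|^2+2\la P,Z-Z'\ra+\la\mathcal A\coth\mathcal A\,Z,Z\ra+\la\mathcal A\coth\mathcal A\,Z',Z'\ra\\
&-2\Big\la\frac{\mathcal A}{\sinh\mathcal A}Z,Z'\Big\ra+O(|Z|^3+|Z'|^3),
\end{align*}
locally uniformly in $P$. Take $P=2s\omega_k$, $Z=h_kY$ and $Z'=h_kY'$, and divide by $4h_k^2s$. The first two terms cancel the phases in $\cG_k(s)^{-1}$ and $\cG_k(0)$. The remaining terms tend to $S_B(s,Y,Y')$. Also $J(2s\omega)=\det(\sinh(2sB)/2sB)$. The claim now follows from Lemma \ref{short}(ii) and (iii), since the errors contribute $O(h_k^{n-1})$.

\textbf{Proof of (i).} By the claim, $U_k(s)\to U'(s)$ weakly. All these operators are unitary, so the convergence is strong. By the Trotter--Kato theorem, it is locally uniform in $s$.

Let $f\in C_c(M')$. On $|s|\le s_0$, interpolate between convergence in $L^\infty L^2$ and the weighted $L^aL^r$ bound. This gives $\mathcal S_kf\to\mathcal Sf$ in $L^q$ there. On $|s|>s_0$, use $\|\mathcal S_kf(s)\|_q\lesssim_f|s|^{-2/q}$. By density, $\mathcal S_k\to\mathcal S$ strongly.

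For $g\in C_c(\R\times M')$, the convergence of $\mathcal D_kg$, $\mathcal D_k^*g$ and $\mathcal S_k^*g$ follows by Minkowski's inequality and dominated convergence in $s'$. Density completes the proof.

\textbf{Proof of (ii).} Let $R_kf$ be the restriction of $U_k(\cdot)f$ to $[-s_0,s_0]\times\mathcal C$, where $\mathcal C$ is compact. The operator $R_kR_k^*$ is integration in $s'$ against $1_{\mathcal C}U_k(s-s')1_{\mathcal C}$. The part $|s-s'|\le\delta$ has norm at most $2\delta$. The rest converges in Hilbert--Schmidt norm, by the claim. So $R_kR_k^*$ converges in norm to a compact operator. Given $\e>0$, there is thus a finite-rank projection $\Pi$ with $\|(1-\Pi)R_k\|\le\e$ for large $k$. This proves (ii) for free solutions.

In general, cut $[-s_0,s_0]\cap I_k$ into intervals $I$ of length at most $\delta$. On each of them, $v_k$ differs from a free solution by $O(\|g_k\|_{L^{q'}(I\times M')})$ in $L^\infty L^2$. Since $q'<2$, the total difference in $L^2$ of space-time is $O(\delta^{1/2})$.
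\end{proof}

\subsection{Inverse Strichartz inequality}
Fix $R_0\ge1$. Let $\phi(t,x,y)$ be either $d(x,y)^2/4t$, written in normal coordinates on $\X$, or $S_B$ with $|B|\le R_0$. Let $b$ range over a bounded set of smooth functions supported in $\{\frac12\le t\le3,\ |x|\le R_0,\ |y|\le R_0\}$. Put
\[
\cT_\lambda f(t,x)=\lambda^{n/2}\int_{\R^n}e^{i\lambda\phi(t,x,y)}b(t,x,y)f(y)\,dy .
\]
The following lemma is also proved in the Appendix.

\begin{lemma}\label{osc}
For every $\e>0$ there are $C_1,C_2\ge1$ with the following property. Let $\lambda\ge C_2$, and let $E\subset[1,2]\times\{|x|\le R_0\}$ have time slices of measure $|E_t|\le R_0\lambda^{-n/2}$. Then
\[
\int_E|\cT_\lambda f|^2\le\e\|f\|_2^2+C_2\,\lambda^{n/2}|E|\,\sup_{\Omega,\eta}\frac1{|\Omega|}\Big|\int_\Omega f(y)e^{-i\eta\cdot y}dy\Big|^2 .
\]
The supremum is over $|\eta|\le C_2\lambda$ and over cubes $\Omega\subset\{|y|\le2R_0\}$ with side in $[C_1,2C_1]\lambda^{-1/2}$.
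\end{lemma}

\begin{proposition}\label{inverse}
Let $(M,H)$ be $(\X,D^2)$, or $(\R^n,H_B)$ with $B\ne0$. Suppose that $(f_k)$ is bounded in $L^2$ and that $\liminf\|U(\cdot)f_k\|_{L^q}>0$. Then, along a subsequence, there are times $t_k$ and a frame such that
\[
\cG_k(0)^{-1}U(t_k)f_k\rightharpoonup f\ne0 .
\]
If $M=\X$ and the $f_k$ are $K$-invariant, then one can take $g_k=e$ and $\omega_k=0$.
\end{proposition}

\begin{proof}
Constants may depend on the two bounds in the hypothesis, but not on $k$. Write $u=U(\cdot)f_k$.

\textbf{Step 1: a time scale.} Let $\gamma(t)=\|u(t)\|_q^{q-1}$, which is bounded in $L^{q'}(\R)$. Since $\|u\|_{L^q}^q=\la f_k,\int U(-t)F(u)\,dt\ra$, the dispersive estimate gives
\[
1\lesssim\iint\gamma(t)\gamma(t')|t-t'|^{-2/q}\,dt\,dt' .
\]
Put $\gamma_*=\sup_I|I|^{-1/q}\int_I\gamma$, over intervals $I$, and let $\mathcal M$ be the maximal operator. For every $\delta>0$,
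\[
\int\gamma(t')|t-t'|^{-2/q}dt'\lesssim\delta^{1-2/q}\mathcal M\gamma(t)+\delta^{-1/q}\gamma_* .
\]The best $\delta$ gives the bound $(\mathcal M\gamma)^{q'-1}\gamma_*^{2-q'}$. The maximal theorem then shows that $\gamma_*\gtrsim1$.

After a time translation, which defines $t_k$, we thus have $\int_\tau^{2\tau}\gamma\gtrsim\tau^{1/q}$ for some $\tau=\tau_k$. Use H\"older's inequality with the $L^q$ bound, and Chebyshev's inequality with the $L^aL^r$ bound. We obtain a subset of $[\tau,2\tau]$ of measure $\gtrsim\tau$ on which
\[
\|u(t)\|_q^q\gtrsim\tau^{-1},\qquad\|u(t)\|_r^r\lesssim\tau^{-n(r-2)/4}.
\]
The first inequality and \eqref{L2Lq} force $\tau\lesssim1$.

For these $t$, let $E_t=\{|u(t)|\ge c\tau^{-n/4}\}$. If $c$ is small, the mass bound gives $\int_{E_t}|u|^q\gtrsim\tau^{-1}$. H\"older's inequality between $L^2$ and $L^r$ then gives $\int_{E_t}|u|^2\gtrsim1$. So we have a set $E\subset[\tau,2\tau]\times M$ with
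\begin{equation}\label{E}
|E_t|\lesssim\tau^{n/2},\qquad\int_E|u|^2\gtrsim\tau .
\end{equation}
We pass to a subsequence along which $\tau_k$ converges.

\textbf{Step 2: the model $H_B$.} For any $\lambda>0$,
\[
S_B(\tau t,\sqrt{\tau\lambda}\,x,\sqrt{\tau\lambda}\,y)=\lambda S_{\tau B}(t,x,y).
\]
For each $k$, take $\lambda$ so large that \eqref{E} survives when the rescaled $f_k$ and $E$ are cut off to the unit ball. Lemma \ref{osc} then gives a cube $\Omega_k$ of side $\asymp\sqrt{\tau_k}$, in the original variables, and a frequency $\eta_k$ such that
\[
|\Omega_k|^{-1/2}\Big|\int_{\Omega_k}f_ke^{-i\eta_k\cdot y}dy\Big|\gtrsim1 .
\]
Let $z_k$ consist of the centre of $\Omega_k$ and of $\eta_k$. Take $h_k=\sqrt{\tau_k}$ if $\tau_k\to0$, and $h_k=1$ otherwise. In this frame the test functions converge strongly along a subsequence. Hence the weak limit of $\cG_k(0)^{-1}f_k$ is not zero.

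\textbf{Step 3: the speed limit on $\X$.} If $f$ has spectral support in $[L/4\tau,\infty)$, then \eqref{Kato} and H\"older's inequality give
\begin{equation}\label{speed}
\|U(\cdot)f\|_{L^2(E)}\lesssim\tau^{\frac n{2(n+2)}}(L/\tau)^{-\frac1{n+2}}\|f\|_2=L^{-\frac1{n+2}}\tau^{\frac12}\|f\|_2 .
\end{equation}
Suppose first that $\tau_k\asymp1$. For a large fixed $\Lambda$, \eqref{E} then holds with $\chi(D/\Lambda)u$ in place of $u$. So $|\chi(D/\Lambda)u|\gtrsim1$ at some point $(t_k',g_ko)$. The kernel of $\chi(D/\Lambda)$ lies in $L^2$, so the symmetry frame $\pi(g_k)$ works at the times $t_k'$.

Now suppose that $\tau_k\to0$. For $\tau\le t\le2\tau$,
\[
1-\chi(2tD/L)=1-\chi(2\tau D/L)-\int_\tau^t\frac{2t'D}L\,\chi'(2t'D/L)\,\frac{dt'}{t'} .
\]
Each multiplier on the right is bounded and supported in $D\ge L/4\tau$. By \eqref{speed}, Minkowski's inequality and Lemma \ref{short}(i), there is therefore a fixed $L$ for which \eqref{E} holds with $U^L(t)f_k$ in place of $u$. The term $O_L(t)$ in Lemma \ref{short}(ii) has $L^2$ operator norm $O_L(\tau)$ and can be dropped.

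Cover $\X$ by unit balls with bounded overlap, and split $f_k$ by a uniformly smooth partition of unity. Put $\lambda=1/\tau$ and replace $t$ by $\tau t$. In normal coordinates about each ball, we obtain an operator of the form $\cT_\lambda$. The outputs are supported in balls of radius $2L+1$, which again have bounded overlap. Apply Lemma \ref{osc} with small $\e$ in each chart, and sum, using $\lambda^{n/2}|E|\lesssim1$. In one of the charts we find a cube $\Omega_k$ of side $\asymp h_k:=\sqrt{\tau_k}$ and a frequency $|\eta_k|\lesssim h_k^{-2}$ such that
\[
|\la f_k,\psi_k\ra_{L^2(\X)}|\gtrsim1,\qquad\psi_k=|\Omega_k|^{-1/2}J^{-1}1_{\Omega_k}e^{i\eta_k\cdot y}.
\]
Let $g_ko$ be the centre of $\Omega_k$. In normal coordinates $Z$ at this point,
\begin{equation}\label{Taylor}
\eta_k\cdot y=c_k+h_k^{-2}\big(\la\omega_k,Z\ra+P_k(Z)+O(|Z|^3)\big),
\end{equation}
where the vectors $\omega_k$ and the quadratic forms $P_k$ are bounded. Along a subsequence, $(h_k,g_k,\omega_k)$ is a frame and $\cG_k(0)^{-1}\psi_k$ converges in $L^2$. This gives the nonzero weak limit.

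\textbf{Step 4: invariant data.} In both cases of Step 3, a ball of radius $O(h_k)$ about $g_ko$ carries mass $\gtrsim1$. Every nonzero $K$-orbit in $\mathfrak p$ is infinite. If $|g_ko|/h_k\to\infty$, then arbitrarily many $K$-translates of this ball are eventually disjoint, along a subsequence. This contradicts the mass bound. So $|g_ko|=O(h_k)$, which settles the case $h_k=1$.

If $h_k\to0$, expand as in \eqref{Taylor} about $o$. In the frame $(h_k,e,0)$, the functions $\psi_k$ become $e^{i\la\Xi_k,Y\ra}\psi+o(1)$ along a subsequence, for a fixed $\psi\in L^2$. If $|\Xi_k|\to\infty$, then arbitrarily many $K$-translates of $\psi_k$ are asymptotically orthogonal. They all have the same pairing with $f_k$, which contradicts Bessel's inequality. So $\Xi_k$ is bounded along a subsequence, and the frame $(h_k,e,0)$ works.
\end{proof}

\section{Induction on the mass}\label{S4}

\subsection{Nonlinear limits in a frame}
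Fix a frame and compact intervals $I_k=[s_k,s_k']$ whose endpoints converge in $[-\infty,\infty]$. Let $I_*$ be the limiting open interval, which may be empty. Extend all functions by zero outside their time intervals. The solution on $I_k$ with $v_k(s_k)=U_k(s_k)f_k$ satisfies
\begin{equation}\label{eqk}
\hat v_k=1_{I_k}\big(\mathcal S_kf_k+i\mathcal D_kF(\hat v_k)\big).
\end{equation}
The limiting equation is
\begin{equation}\label{eqlim}
v=1_{I_*}\big(\mathcal Sf+i\mathcal DF(v)\big).
\end{equation}
It has at most one solution in $L^q$, as one sees by cutting $I_*$ into intervals where the norms are small.

\begin{lemma}\label{limit}\
\begin{enumerate}
\item[(i)] Suppose that $f_k\rightharpoonup f$ and that the solutions $\hat v_k$ of \eqref{eqk} exist and are bounded in $L^q$. Then \eqref{eqlim} has a solution $v\in L^q$, and $\hat v_k\to v$ in $L^2_{\rm loc}$.
\item[(ii)] Suppose that $f_k\to f$ and that \eqref{eqlim} has a solution $v\in L^q$. Then \eqref{eqk} is solvable for large $k$, and $\hat v_k\to v$ in $L^q$.
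\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{frame}(ii), every subsequence of $\hat v_k$ has a further subsequence that converges to some $v$ in $L^2_{\rm loc}$ and almost everywhere. Then $F(\hat v_k)\rightharpoonup F(v)$ in $L^{q'}$. The adjoints in Lemma \ref{frame}(i) converge strongly, so we may pass to the weak limit in \eqref{eqk}. Uniqueness identifies $v$.

(ii) By Lemma \ref{frame}(i), the functions $y_k=1_{I_k}(\mathcal S_kf_k+i\mathcal D_k1_{I_k}F(v))$ tend to $v$ in $L^q$. They correspond to approximate solutions with the right data. Their errors $1_{I_k}F(v)-F(y_k)$ tend to zero in $L^{q'}$. Apply stability.
\end{proof}

\subsection{Minimal solutions}
Fix a model as in Proposition \ref{inverse} and a length $T_0\in\{1,\infty\}$. Fix also a class of solutions: either all solutions or, on $\X$, the $K$-invariant ones. For the invariant class, the only symmetry we allow is the identity.

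Let $m_*$ be the supremum of those $m$ with the following property: solutions in the class with mass at most $m$ are uniformly bounded in $L^q(I\times M)$, over compact intervals of existence with $|I|\le T_0$. The small data theory gives $m_*>0$. In this subsection we assume:
\begin{itemize}
\item[(H)] $m_*<m_Q$, and for the limiting model of each concentrating frame, every solution with mass below $m_Q$ is global and lies in $L^q$.
\end{itemize}

\begin{proposition}\label{PS}
Assume (H). Let $u_k$ be solutions in the class on intervals $J_k\ni0$ with $|J_k|\le T_0$, and let $\limsup\|u_k(0)\|_2^2\le m_*$. Suppose that their $L^q$ norms on $J_k\cap\R_+$ and on $J_k\cap\R_-$ both tend to infinity. Then a subsequence of $u_k(0)$ converges in $L^2$ modulo symmetries.
\end{proposition}

\begin{proof}
By the local theory, $\liminf\|U(\cdot)u_k(0)\|_{L^q}>0$. Proposition \ref{inverse} gives
\[
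f_k:=\cG_k(0)^{-1}U(t_k)u_k(0)=f+r_k,\qquad f\ne0,\quad r_k\rightharpoonup0 .
\]
In the invariant class, $f$ and $r_k$ are invariant. In the frame, the forward half of $u_k$ solves \eqref{eqk} with $s_k=-t_k/h_k^2$. We may assume that $s_k$, $s_k'$ and $\|r_k\|_2$ converge.

\textbf{Case (i): $\lim\|r_k\|_2>0$.} We have $\|f_k\|_2^2=\|f\|_2^2+\|r_k\|_2^2+o(1)$. So $f$ and $r_k$ both have mass at most $m_*-c$, for some $c>0$ and large $k$. The solutions $\hat a_k$ and $\hat b_k$ of \eqref{eqk} with these data therefore exist and are bounded in $L^q$.

By the two parts of Lemma \ref{limit}, $\hat a_k$ converges strongly in $L^q$, and $\hat b_k\to0$ in $L^2_{\rm loc}$. Approximate the limit of $\hat a_k$ by bounded functions with compact support. This shows that
\[
\|F(\hat a_k+\hat b_k)-F(\hat a_k)-F(\hat b_k)\|_{q'}\lesssim\big\||\hat a_k|^{4/n}|\hat b_k|+|\hat a_k||\hat b_k|^{4/n}\big\|_{q'}\longrightarrow0 .
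\]
By stability, $u_k$ is bounded in $L^q$ forward in time. This is a contradiction.

\textbf{Case (ii): $r_k\to0$.} Now $\mathcal S_kf_k\to\mathcal Sf$ in $L^q$. If $s_k\to\pm\infty$, then the free evolution of $u_k(0)$ tends to zero in $L^q(\R_\pm\times M)$. This contradicts the divergence of the norms on that side. Hence $s_k\to s_*\in\R$.

If the frame is concentrating, then (H) and Lemma \ref{limit}(ii) bound $u_k$ forward in time, again a contradiction. So it is a symmetry frame, and $\cG_k(s_k)^{-1}u_k(0)\to U(s_*)f$.
\end{proof}

\begin{proposition}\label{minimal}
If $T_0=1$, then (H) is impossible. If $T_0=\infty$ and (H) holds, then the class contains a nonzero global solution $u$ of mass at most $m_*$ whose orbit is precompact in $L^2$ modulo symmetries. It satisfies
\begin{equation}\label{nowaste}
\lim_{\delta\to0}\sup_t\|u\|_{L^q([t,t+\delta]\times M)}=0,\qquad u(t)=-i\int_t^{\pm\infty}U(t-t')F(u(t'))\,dt',
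\end{equation}
where the integrals converge weakly in $L^2$.
\end{proposition}

\begin{proof}
By the definition of $m_*$, there are solutions of mass at most $m_*+\frac1k$ whose norms tend to infinity. After a time translation, they satisfy the hypotheses of Proposition \ref{PS}. If $T_0=1$, we may first subdivide their intervals, so that also $|J_k|\to0$. The convergence of $u_k(0)$ then contradicts the local theory.

If $T_0=\infty$, let $u$ be the maximal solution whose datum is the limit. By stability, its $L^q$ norm is infinite in both time directions. So Proposition \ref{PS} applies to any sequence of time translates of $u$, and the orbit is precompact modulo symmetries. The local theory is uniform on compact sets. Hence $u$ is global and the first part of \eqref{nowaste} holds.

Let $\psi\in C_c(M)$ and $\e>0$. By precompactness, $u(t)$ lies within $\e$ in $L^2$ of a bounded subset of $L^{q'}$. Thus
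\[
|\la u(t),U(t)\psi\ra|\le\e\|\psi\|_2+C_\e\|U(t)\psi\|_q .
\]
So $U(-t)u(t)\rightharpoonup0$ as $t\to\pm\infty$, which gives the second part.
\end{proof}

\section{Proofs of the main results}\label{S5}

\subsection{Repulsive potentials}
To reach the full mass $m_Q$, we must use the virial identity in all $n$ directions. This includes the directions in $\ker B$, where nothing repels. The main task is therefore to show that a minimal solution has finite variance and finite kinetic energy.

\begin{proof}[Proof of Theorem \ref{thm pot}]
By \cite{Dod15}, we may assume that $B\ne0$. Take $T_0=\infty$ and suppose that $m_*<m_Q$. Then (H) holds, again by \cite{Dod15}. Let $v$ be the solution given by Proposition \ref{minimal}. Write $v(t)=\cW(z(t))\kappa(t)$, where $\kappa(t)$ stays in a compact subset of $L^2\setminus\{0\}$.

\textbf{Step 1: the centre.} For $t_0\in\R$, put
\[
v^{t_0}(t)=\cW(\Phi_tz(t_0))^{-1}v(t_0+t).
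\]
This is the solution with datum $\kappa(t_0)$. By \eqref{nowaste} and stability, these solutions form a precompact family in $C([-1,1];L^2)\cap L^q([-1,1]\times\R^n)$. As $|z|\to\infty$, $\cW(z)$ tends weakly to zero. Therefore
\begin{equation}\label{pseudo}
|z(t_0+t)-\Phi_tz(t_0)|\lesssim1\qquad\forall\,t_0\in\R,\ |t|\le1 .
\end{equation}

Split $\R^{2n}=E_0\oplus E_s\oplus E_u$, where $E_0=\ker B\times\ker B$. The flow $\Phi_t$ grows at most linearly on $E_0$. It contracts $E_s$ and expands $E_u$ exponentially. The space $E_0$ is $\sigma$-orthogonal to $E_s\oplus E_u$.

By \eqref{pseudo} and a geometric series, the limits
\[
z_u^*=\lim_{j\to+\infty}\Phi_{-j}z_u(j),\qquad z_s^*=\lim_{j\to-\infty}\Phi_{-j}z_s(j)
\]
exist, and $z_s(t)+z_u(t)-\Phi_t(z_s^*+z_u^*)$ is bounded. Replace $v$ by $\cW(\Phi_t(z_s^*+z_u^*))^{-1}v$ and enlarge the compact set. We may then assume that $z(t)\in E_0$ for all $t$.

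\textbf{Step 2: difference estimates.} For $t_0\in\R$ and $\zeta\in E_0\oplus E_s$, put
\[
y(t)=(\cW(\Phi_t\zeta)-1)v^{t_0}(t),\qquad g(t)=(\cW(\Phi_t\zeta)-1)F(v^{t_0}(t)).
\]
Then $g=F(v^{t_0}+y)-F(v^{t_0})$, and \eqref{nowaste} gives
\begin{equation}\label{yD}
y(t)=-i\int_t^{\pm\infty}U(t-t')g(t')\,dt' .
\end{equation}
Let $[g]_j$ denote the norm of $g$ in $L^{q'}([j,j+1]\times\R^n)$. Let $\mu(\theta)$ be the supremum of $[g]_0$ over all $t_0$ and all $\zeta\in E_0\oplus E_s$ with $|\zeta|\le\theta$. The function $\mu$ is bounded and nondecreasing. Since $\cW(N\zeta)=\cW(\zeta)^N$, it satisfies $\mu(N\theta)\le N\mu(\theta)$ for positive integers $N$.

Up to a constant phase, $v^{t_0}(j+t)=\cW(\Phi_te_j)v^{t_0+j}(t)$, where $e_j=z(t_0+j)-\Phi_jz(t_0)\in E_0$. By \eqref{pseudo}, $|e_j|\lesssim\la j\ra^2$. The commutation relation for $\cW$ gives
\begin{equation}\label{gj}
[g]_j\le\mu(|\Phi_j\zeta|)+C\,|\sigma(\Phi_j\zeta,e_j)|\qquad\forall\,j\in\mathbb Z .
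\end{equation}
In particular, $[g]_j\lesssim\la j\ra^3(\mu(\theta)+\theta)$ when $j\ge0$ and $|\zeta|\le\theta$.

We claim that
\begin{equation}\label{mu}
\mu(\theta)\lesssim\theta .
\end{equation}
If not, there are $\theta_k\to0$ such that $\mu_k=\mu(\theta_k)$ satisfies $\theta_k/\mu_k\to0$. Choose $t_k$ and $|\zeta_k|\le\theta_k$ so that the corresponding functions $y_k,g_k$ have $[g_k]_0\ge\mu_k/2$.

Use \eqref{yD}, with $+\infty$, for $t\in[0,1]$. By the Strichartz estimate and the exponential decay of $\|U(t)\|_{q'\to q}$, the interval $[j,j+1]$ contributes $O(e^{-cj}\la j\ra^3)$ to $y_k/\mu_k$ in $L^q$. So $y_k/\mu_k$ is bounded in $L^q([0,1]\times\R^n)$. Each partial sum is precompact in $L^2_{\rm loc}$, by Lemma \ref{frame}(ii) for the constant frame. The tails are uniformly small, so $y_k/\mu_k$ is precompact too.

For every test function $\psi$,
\[
|\la y_k(t),\psi\ra|\le\|v\|_2\,\|(\cW(-\Phi_t\zeta_k)-1)\psi\|_2\lesssim_\psi\theta_k=o(\mu_k).
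\]
Hence $y_k/\mu_k\to0$ in $L^2_{\rm loc}$. Along a subsequence, both $v^{t_k}$ and $v^{t_k}+y_k$ converge strongly in $L^q([0,1]\times\R^n)$. It follows that
\[
[g_k]_0\lesssim\big\|(|v^{t_k}|+|v^{t_k}+y_k|)^{4/n}y_k\big\|_{L^{q'}([0,1]\times\R^n)}=o(\mu_k).
\]
This contradiction proves \eqref{mu}.

\textbf{Step 3: regularity.} Let $\zeta\in E_s$. The last term in \eqref{gj} then vanishes, so $[g]_j\lesssim e^{-cj}|\zeta|$ for $j\ge0$. By \eqref{yD} and the dual Strichartz estimate, $\|y(0)\|_2\lesssim|\zeta|$.

Let $\zeta\in E_0$. Then $[g]_j\lesssim\la j\ra^3|\zeta|$ for all $j\in\mathbb Z$. Pair the two formulas \eqref{yD} with each other, taking the weak limits one after the other. This gives
\[
\|y(0)\|_2^2\lesssim\sum_{j\ge0}\sum_{j'<0}e^{-c|j-j'|}[g]_j[g]_{j'}\lesssim|\zeta|^2 .
\]
The solution $\overline{v(-t)}$ gives the same bound for $E_u$. So $\|(\cW(\zeta)-1)\kappa(t_0)\|_2\lesssim|\zeta|$ on all three subspaces, uniformly in $t_0$. The generators of the groups $s\mapsto\cW(s\zeta)$ span the operators $x_j$ and $-i\partial_j$. Hence $\kappa(t)$ is bounded in $\mathcal H$.

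\textbf{Step 4: the virial identity.} Now $v$ is an $\mathcal H$ solution, so its mean position and momentum follow an orbit of $\Phi_t$. After applying a symmetry, we may assume that they vanish identically. Second moments are smallest about the mean, so $v(t)$ is then bounded in $\mathcal H$. By the virial identity and \eqref{GN},
\begin{align*}
\frac d{dt}\im\int\bar v\,x\cdot\nabla v&=2\|\nabla v\|_2^2+2\|Bx\,v\|_2^2-\frac{2n}{n+2}\|v\|_q^q\\
&\ge2\big(1-(m_*/m_Q)^{2/n}\big)\|\nabla v\|_2^2 .
\end{align*}
By Heisenberg's inequality, the right side is bounded below by a positive constant. But the quantity being differentiated is bounded. This contradiction shows that $m_*\ge m_Q$.
\end{proof}

\subsection{The threshold for global existence}
We first record the equation for invariant solutions. Suppose that $u$ is $K$-invariant, and put $v(Y)=J(Y)^{1/2}u(\exp Y\,o)$ on $\mathfrak p$. Then $\|v\|_2=\|u\|_2$. Conjugate the radial parts of the Laplacians of $\X$ and $\mathfrak p$ by the square roots of their densities, using \cite[Part I, Theorem 2.1.1]{HeSc94} and its scaling limit. We obtain
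\begin{equation}\label{flat}
i\partial_tv+\Delta_{\mathfrak p}v-Vv=-wF(v),\qquad w=J^{-2/n}.
\end{equation}
Here $V$ is the smooth invariant function given on $\mathfrak a$ by
\[
V(Y)=\sum_{\alpha\in\Sigma^+}\frac{m_\alpha(m_\alpha+2m_{2\alpha}-2)|\alpha|^2}4\Big(\frac1{\sinh^2\la\alpha,Y\ra}-\frac1{\la\alpha,Y\ra^2}\Big).
\]
The functions $V$, $\nabla V$ and $Y\cdot\nabla V$ are bounded. In particular $\|v\|_{H^1}\asymp\|u\|_{H^1}$.

For a smooth weight $\Psi$ on $\mathfrak p$, the virial identity for \eqref{flat} reads
\begin{equation}\label{virial}
\begin{aligned}
\frac d{dt}\im\int\bar v\,\nabla\Psi\cdot\nabla v={}&2\int\nabla^2\Psi(\nabla v,\nabla\bar v)-\int\Big(\frac12\Delta^2\Psi+\nabla\Psi\cdot\nabla V\Big)|v|^2\\
&-\frac1{n+2}\int\big(2w\Delta\Psi-n\nabla\Psi\cdot\nabla w\big)|v|^q .
\end{aligned}
\end{equation}
Where $\Psi=|Y|^2/2$, the last bracket equals $2n\beta$ with $\beta=w-\frac12Y\cdot\nabla w$. We claim that
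\begin{equation}\label{beta}
w\le\beta\le1 .
\end{equation}
Indeed, on $\mathfrak a$ we have $w=e^{-\Theta}$, where
\[
\Theta=\frac2n\sum_{\alpha\in\Sigma^+}m_\alpha\sum_{j\ge1}\log\Big(1+\frac{\la\alpha,Y\ra^2}{\pi^2j^2}\Big).
\]
Since $\frac x{1+x}\le\log(1+x)$, we have $0\le\frac12Y\cdot\nabla\Theta\le\Theta$. Hence $w\le\beta\le e^{-\Theta}(1+\Theta)\le1$.

\begin{proof}[Proof of Theorem \ref{thm main}]
(i) Take the model $(\X,D^2)$, the class of all solutions, and $T_0=1$. If $m_*<m_Q$, then (H) holds by Theorem \ref{thm pot}. This contradicts Proposition \ref{minimal}. So $m_*\ge m_Q$, which is the stated a priori bound. Global existence follows from the local theory.

(ii) Take $v_0=(m/m_Q)^{1/2}h^{-n/2}Q(\cdot/h)$. The solution of \eqref{flat} stays in $H^1$ with finite variance, and it conserves
\[
\mathcal E=\int|\nabla v|^2+V|v|^2-\tfrac n{n+2}w|v|^q .
\]
Since $w(0)=1$, $m>m_Q$, and $Q$ gives equality in \eqref{GN}, we have $\mathcal E\to-\infty$ as $h\to0$. By \eqref{virial} and \eqref{beta},
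\[
\frac{d^2}{dt^2}\int|Y|^2|v|^2\le8\mathcal E+Cm .
\]
For small $h$, the right side is a negative constant. So the solution cannot be global.
\end{proof}

\subsection{Scattering}
The smoothing estimate has a second use. It shows that minimal solutions on $\X$ have finite energy.

\begin{lemma}\label{H1}
On $\X$, the solution given by Proposition \ref{minimal} is bounded in $H^1$.
\end{lemma}

\begin{proof}
Let $\|f\|_Z=\sup_t\|f\|_{L^q([t,t+\delta];L^q)}$. Define $Z^1$ in the same way with $W^{1,q}$ in space. Define $Z_*$ and $Z_*^1$ with $q'$ in place of $q$. Given $\e>0$, choose $\delta$ so that $\|u\|_Z\le\e$.

By \eqref{nowaste}, $u=\mathcal NF(u)+u_{\rm far}$, where
\[
\mathcal Ng(t)=-i\int_t^{t+\delta}U(t-t')g(t')\,dt' .
\]
By the Hardy--Littlewood--Sobolev inequality, $\mathcal N$ is bounded from $Z_*$ to $Z$, uniformly in $\delta$. It commutes with $(-\Delta)^{1/2}$, so it is also uniformly bounded from $Z_*^1$ to $Z^1$. Summing Proposition \ref{smoothing} over dyadic $\Lambda$ gives
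\[
\|(-\Delta)^{1/2}U(t)\|_{q'\to q}\lesssim_\delta|t|^{-3/2}\qquad\text{for }|t|\ge\delta .
\]
Hence $u_{\rm far}\in Z^1$.

For $\theta>0$, let $\mathcal K(\theta)$ be the infimum of $\|u'\|_Z+\theta\|u''\|_{Z^1}$ over decompositions $u=u'+u''$. Then $0<\mathcal K(\theta)\le\e$. Take a decomposition within a factor $2$ of the infimum. It has $\|u''\|_Z\le3\e$, and so
\[
\|F(u)-F(u'')\|_{Z_*}\lesssim\e^{4/n}\|u'\|_Z,\qquad\|F(u'')\|_{Z_*^1}\lesssim\e^{4/n}\|u''\|_{Z^1}.
\]
It follows that $\mathcal K(\theta)\le C\e^{4/n}\mathcal K(\theta)+\theta\|u_{\rm far}\|_{Z^1}$. For small $\e$, this gives $\mathcal K(\theta)\lesssim\theta$. Letting $\theta\to0$ and using weak compactness, we get $u\in Z^1$. Thus $F(u)\in Z_*^1$.

Now put $b_\pm=U(\mp1)u(\pm1)$. By the dual Strichartz estimate, $u(0)-b_\pm\in H^1$. Hence $b_+-b_-\in H^1$. By \eqref{nowaste},
\[
b_\pm=-i\int_{\pm1}^{\pm\infty}U(-t)F(u)\,dt .
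\]
Let $P_\Lambda=\psi(D/\Lambda)$ be a dyadic spectral cutoff. Then \eqref{dyadic} gives $|\la P_\Lambda b_+,P_\Lambda b_-\ra|\lesssim\Lambda^{-3}$, and therefore
\[
\|P_\Lambda b_+\|_2^2\le\|P_\Lambda(b_+-b_-)\|_2^2+O(\Lambda^{-3}).
\]
Multiply by $\Lambda^2$ and sum over dyadic $\Lambda$. We get $b_+\in H^1$, and so $u(0)\in H^1$. All these bounds are uniform under time translation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm scat}]
Take $T_0=\infty$. If $m_*\ge m_Q$, then every solution in the class with mass below $m_Q$ scatters. Otherwise (H) holds, by Theorem \ref{thm pot}. For the class of all solutions, Proposition \ref{minimal} and Lemma \ref{H1} then give (ii).

For (i), take the invariant class and suppose that $m_*<m_Q$. We obtain a nonzero global solution $v$ of \eqref{flat} that is bounded in $H^1$ and precompact in $L^2$. It is then precompact in $L^q$, and $\inf_t\|v(t)\|_q>0$.

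The function $\sinh^{-2}s-s^{-2}$ increases for $s>0$, by the elementary inequality $\sinh^3s\ge s^3\cosh s$. So the hypothesis on the multiplicities gives $Y\cdot\nabla V\le0$.

Let $\Psi_1$ be smooth, radial and convex, equal to $|Y|^2/2$ for $|Y|\le1$ and affine in $|Y|$ for $|Y|\ge2$. Apply \eqref{virial} with $\Psi=R^2\Psi_1(\cdot/R)$. The Hessian term outside $|Y|\le R$ and the term involving $V$ are nonnegative. The $\Delta^2\Psi$ term and the nonlinear terms outside $|Y|\le R/2$ tend to zero as $R\to\infty$, uniformly in $t$. Put $v_R=\chi(2|Y|/R)v$. By \eqref{beta} and \eqref{GN},
\begin{align*}
\frac d{dt}\im\int\bar v\,\nabla\Psi\cdot\nabla v&\ge2\|\nabla v_R\|_2^2-\frac{2n}{n+2}\|v_R\|_q^q-o(1)\\
&\ge\frac{2n}{n+2}\big((m_Q/m_*)^{2/n}-1\big)\|v_R\|_q^q-o(1).
\end{align*}
For a large fixed $R$, this is bounded below by a positive constant. But the quantity being differentiated is $O(R)$ for all $t$. This contradiction proves (i).
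\end{proof}

\appendix
\section{Two lemmas on oscillatory integrals}

\begin{proof}[Proof of Lemma \ref{short}]
We use subordination to the wave equation, as in \cite{AMPVZ23}. Define
\begin{equation}\label{sub}
U^L(t)=(4\pi it)^{-1/2}\int_\R e^{is^2/4t}\chi(s/L)\cos(sD)\,ds .
\end{equation}
Without the cutoff, this formula gives $U(t)$. Put $\chi_L=\chi(\cdot/L)$. Completing the square shows that the symbol of $U^L(t)$ is $e^{-itr^2}(e^{it\partial_s^2}\chi_L)(2tr)$. Since $\|e^{it\partial_s^2}\chi_L-\chi_L\|_\infty\lesssim t$, we get (i).

The Hadamard parametrix is global on $\X$, see \cite{Ber77,AMPVZ23}. For any $N$, it writes the kernel of $\cos(sD)$ as a finite sum
\[
|s|\sum_ju_j(x)\,\chi_+^{j-(n+1)/2}(s^2-|x|^2)+R(s,x).
\]
Here $\chi_+^\gamma(p)=p_+^\gamma/\Gamma(\gamma+1)$. The $u_j$ are smooth and invariant, with $u_0=\pi^{-(n-1)/2}J^{-1/2}$. The remainder $R$ is of class $C^N$ and supported in $|x|\le|s|$.

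Insert this in \eqref{sub}, and substitute $p=s^2-|x|^2$. Write $\chi(s/L)=\widetilde\chi(s^2)$. The $j$th term becomes
\[
(4\pi it)^{-1/2}e^{i|x|^2/4t}u_j(x)\int e^{ip/4t}\,\widetilde\chi(p+|x|^2)\,\chi_+^\gamma(p)\,dp,\qquad\gamma=j-\tfrac{n+1}2 .
\]
The integral is a classical symbol in $1/t$. It equals $(4it)^{\gamma+1}$ times a function that is smooth up to $t=0$, where its value is $\widetilde\chi(|x|^2)$. The remainder $R$ vanishes to high order at $s=0$. Two integrations by parts with $\frac{2t}{is}\partial_s$ therefore bound its contribution by $O_L(t)$. This proves (ii).

Finally, apply \eqref{kernel} with $\psi(r)=\cos(sr)$. Decompose dyadically in $r$ and integrate by parts, using \eqref{symbol}. For $|s|\ge|x|+1$, this bounds the kernel of $\cos(sD)$ by $C(|s|-|x|)^{-3}\varphi_0(x)$. Integration against $t^{-1/2}|1-\chi(s/L)|$ gives (iii).
\end{proof}

For Lemma \ref{osc} we need the elliptic case of Lee's bilinear theorem \cite[Theorem 1.1]{Lee06}; see also \cite[Section 3]{BlSo15}. Let
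\[
T_if(t,x)=\int_{\R^n}e^{i\mu\psi(t,x,y)}b_i(t,x,y)f(y)\,dy,\qquad i=1,2,
\]
with smooth, compactly supported amplitudes. Assume the following.
\begin{itemize}
\item The matrix $\partial_x\partial_y\psi$ is invertible.
\item $\partial_t\psi=-P_{t,x}(\partial_x\psi)$, where $P_{t,x}$ is a positive definite quadratic form.
\item $|\partial_x\psi(t,x,y_1)-\partial_x\psi(t,x,y_2)|\ge c>0$ whenever $(t,x,y_i)$ lies in the support of $b_i$.
\end{itemize}
Then, for $\frac{n+3}{n+1}<p<\frac{n+2}n$, $\e'>0$ and $\mu\ge1$,
\begin{equation}\label{Lee}
\|T_1f_1\,T_2f_2\|_{L^p}\lesssim\mu^{-(n+1)/p+\e'}\|f_1\|_2\|f_2\|_2 .
\end{equation}
As in the rescaling arguments of both references, the constant is uniform over $C^\infty$-bounded families that satisfy these conditions uniformly.

\begin{proof}[Proof of Lemma \ref{osc}]
Write $z=(t,x)$. The phase $\phi$ is the action of the unique trajectory from $y$ at time $0$ to $x$ at time $t$. The Hamiltonian $\mathsf h(x,\xi)$ is the squared Riemannian length of $\xi$, or $|\xi|^2-|Bx|^2$. The initial momentum is $-\partial_y\phi$, the final momentum is $\partial_x\phi$, and $\partial_t\phi=-\mathsf h(x,\partial_x\phi)$.

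There are no conjugate points. So $x\mapsto\partial_y\phi$ and $y\mapsto\partial_x\phi$ are diffeomorphisms, and a trajectory depends smoothly on its positions at any two distinct times.

Let $\delta_0$ be a dyadic number in $[C_1,2C_1]\lambda^{-1/2}$, and put $f_\Omega=1_\Omega f$. A Whitney decomposition gives
\begin{equation}\label{Whitney}
|\cT_\lambda f|^2\lesssim\sum_{\delta_0\le\delta\lesssim1}\ \sum_{\Omega\sim\Omega'}|\cT_\lambda f_\Omega\,\cT_\lambda f_{\Omega'}|+\sum_{\text{side }\delta_0}|\cT_\lambda f_\Omega|^2 .
\end{equation}
Here $\Omega\sim\Omega'$ are non-adjacent dyadic cubes of side $\delta$ whose parents are adjacent.

\textbf{Separated cubes.} Let $y_0$ be the centre of $\Omega$. Use $\xi=\partial_y\phi(t,x,y_0)$ as a coordinate in place of $x$. Taylor's formula gives
\[
\phi(z,y_0+\delta y)-\phi(z,y_0)=\delta\,\xi\cdot y+\delta^2\psi_0(t,\xi,y),
\]
with $\psi_0$ bounded in $C^\infty$. Localize to the cells $\xi=\delta(j+x')$, where $j\in\mathbb Z^n$ and $|x'|\lesssim1$. Put $\mu=\lambda\delta^2$ and absorb $e^{i\mu j\cdot y}$ into the function. The phase becomes $\mu\psi$, where
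\[
\psi=x'\cdot y+\psi_0(t,\delta(j+x'),y).
\]

These phases satisfy the hypotheses of \eqref{Lee} uniformly. The first and third conditions follow from the two diffeomorphism properties, once we insert cutoffs to disjoint neighbourhoods of the two cubes. For the second, note that the curves $\xi=\text{const.}$ are the trajectories from $y_0$. Along them, the derivative of $\phi(z,y)-\phi(z,y_0)$ is minus the second-order Taylor remainder of $\mathsf h(x,\cdot)$ at $\partial_x\phi(z,y_0)$. This remainder is a positive definite quadratic form in the difference of the momenta.

To sum over cells, let $\tilde f(y)=f_\Omega(y_0+\delta y)$, and put
\[
\gamma_j^2=\int|\mathcal F\tilde f(\eta)|^2\la\eta/\mu+j\ra^{-n-1}d\eta,\qquad\text{so that}\quad\sum_j\gamma_j^2\lesssim\|\tilde f\|_2^2 .
\]
Define $\gamma_j'$ likewise for $\Omega'$. On the cell $j$, the frequencies with $|\eta+\mu j|\ge C\mu$ contribute $O(\mu^{-N}\gamma_j)$ pointwise, by integration by parts. The rest of $\tilde f$ has $L^2$ norm $O(\gamma_j)$. So \eqref{Lee} bounds the rescaled product on this cell by $C\mu^{-(n+1)/p+\e'}\gamma_j\gamma_j'$. Sum over $j$ and undo the scaling:
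\[
\|\cT_\lambda f_\Omega\,\cT_\lambda f_{\Omega'}\|_{L^p}\lesssim\lambda^n\delta^{n+n/p}\mu^{-(n+1)/p+\e'}\|f_\Omega\|_2\|f_{\Omega'}\|_2 .
\]
Since $|E|\lesssim\lambda^{-n/2}$, H\"older's inequality gives
\[
\int_E|\cT_\lambda f_\Omega\,\cT_\lambda f_{\Omega'}|\lesssim\mu^{-c}\|f_\Omega\|_2\|f_{\Omega'}\|_2,\qquad c=\frac{n+2}{2p}-\frac n2-\e' .
\]
Here $c>0$ if $\e'$ is small. So the first sum in \eqref{Whitney} contributes $O(C_1^{-2c})\|f\|_2^2$. Fix $C_1$ so that this is at most $\frac\e2\|f\|_2^2$. From now on, constants may depend on $C_1$.

\textbf{Diagonal terms.} Let $\Omega$ have side $\delta_0$ and centre $y_\Omega$. Expand $f_\Omega$ in the orthonormal exponential basis of the doubled cube, with frequencies $\eta\in(\pi/\delta_0)\mathbb Z^n$ and coefficients $c_{\Omega\eta}$. Insert a smooth cutoff equal to $1$ on $\Omega$, and integrate by parts. Since $\lambda\delta_0^2\asymp1$, the Cauchy--Schwarz inequality then gives
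\[
|\cT_\lambda f_\Omega(z)|^2\lesssim\lambda^{n/2}\sum_\eta|c_{\Omega\eta}|^2W_{\Omega\eta}(z),\qquad W_{\Omega\eta}(z)=\big\la\delta_0(\eta+\lambda\partial_y\phi(z,y_\Omega))\big\ra^{-2n-2}.
\]
So the diagonal terms contribute at most $C\sum|c_{\Omega\eta}|^2e_{\Omega\eta}$, where $e_{\Omega\eta}=\lambda^{n/2}\int_EW_{\Omega\eta}$.

Let $0<\theta<1$, and let $z,z'\in E$ satisfy $|t-t'|\ge\theta$. Let $y_*$ be the position at time $0$ of the trajectory through $z$ and $z'$. The trajectory from $y$ through $z$ misses $z'$ by $O(|\partial_y\phi(z,y)-\partial_y\phi(z',y)|)$. Hence
\[
|y-y_*|\lesssim_\theta|\partial_y\phi(z,y)-\partial_y\phi(z',y)| .
\]
Summing first over $\eta$ and then over $\Omega$, we deduce that $\sum_{\Omega,\eta}W_{\Omega\eta}(z)W_{\Omega\eta}(z')\lesssim_\theta1$.

For each $t$, we also have $\lambda^{n/2}\int_{|x|\le R_0}W_{\Omega\eta}(t,x)\,dx\lesssim1$. Thus, with $C_3$ independent of $\theta$,
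\[
e_{\Omega\eta}^2\le C_3\theta\,e_{\Omega\eta}+\lambda^n\iint_{E\times E,\ |t-t'|\ge\theta}W_{\Omega\eta}(z)W_{\Omega\eta}(z')\,dz\,dz' .
\]
Call $(\Omega,\eta)$ heavy if $e_{\Omega\eta}>2C_3\theta$. Summing over heavy pairs gives
\[
\sum_{\text{heavy}}e_{\Omega\eta}\lesssim_\theta\sum_{\text{heavy}}e_{\Omega\eta}^2\lesssim_\theta(\lambda^{n/2}|E|)^2\lesssim\lambda^{n/2}|E| .
\]
For large $\lambda$, heavy pairs have $|\eta|\lesssim\lambda$. So they contribute at most the second term in the lemma. The other pairs contribute $O(\theta)\|f\|_2^2$. Taking $\theta$ small finishes the proof.
\end{proof}

\end{document}
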